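\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\spc}{$\mathrm{Spin}^c$}

\begin{document}

\title[Sutured ECH and sutured Floer homology]{Sutured ECH and sutured Floer homology:\\ \spc-structures, gradings and contact classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify sutured embedded contact homology with sutured Floer homology over $\Z/2\Z$, separately in each relative \spc-structure. The isomorphism respects the relative gradings and the contact invariants. This proves a conjecture of Colin, Ghiggini, Honda and Hutchings, in the stronger form stated by Colin, Ghiggini and Honda.
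\end{abstract}

\maketitle

\section{Introduction and main results}

The goal of this paper is to determine the embedded contact homology (ECH) of a sutured contact $3$-manifold. Colin, Ghiggini, Honda and Hutchings showed in \cite[Theorem 1.1]{CGHH} that this homology is defined. They conjectured that it is a topological invariant \cite[Conjecture 1.2]{CGHH}, and more precisely that it agrees with Juh\'asz's sutured Floer homology \cite[Conjecture 1.5]{CGHH}.

Throughout, coefficients are in $\F=\Z/2\Z$, and sutured manifolds have no closed components.

\subsection{Comparison with sutured Floer homology}

Let $(M,\Gamma,\xi)$ be a sutured contact $3$-manifold, $\alpha$ a nondegenerate adapted contact form, and $J$ a generic tailored almost complex structure. For $A\in H_1(M)$, let $d(A)\geq0$ generate the image of
\[
c_1(\xi)+2\PD(A)\colon H_2(M)\to\Z .
\]
The ECH index gives $ECH(M,\Gamma,\alpha,J,A)$ a relative $\Z/d(A)$-grading. The empty orbit set defines the contact class $[\emptyset]$ in the summand $A=0$. Write $\s_\xi$ for the relative \spc-structure of $\xi$, and $EH(\xi)$ for the contact invariant of Honda, Kazez and Mati\'c \cite{HKM1}.

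\begin{thm}\label{thm:main}
For every $A\in H_1(M)$ there is an isomorphism
\[
ECH(M,\Gamma,\alpha,J,A)\simeq SFH(-M,-\Gamma,\s_\xi+\PD(A))
\]
of relatively $\Z/d(A)$-graded $\F$-vector spaces. For $A=0$ it can be chosen to send $[\emptyset]$ to $EH(\xi)$.
\end{thm}

The first assertion is \cite[Conjecture 1.5]{CGHH}, and the whole theorem is \cite[Conjecture 1.1]{CGH4}. It has the following immediate consequences, the first of which is \cite[Conjecture 1.2]{CGHH}.

\begin{cor}
As a relatively graded vector space, $ECH(M,\Gamma,\alpha,J,A)$ depends only on $(M,\Gamma)$ and on $\s_\xi+\PD(A)$.
\end{cor}

\begin{cor}
The contact class in sutured ECH vanishes if and only if $EH(\xi)$ does.
\end{cor}

We do not obtain the theorem with integer coefficients, and we do not prove that the isomorphism is independent of the choices made to construct it.

\subsection{Earlier work}

Independence of $\alpha$ and $J$, for a fixed contact structure, is due to Colin, Ghiggini and Honda \cite{CGH0} and to Kutluhan and Sivek \cite{KS}. The closest result to ours is the theorem of Colin, Ghiggini and Honda \cite{CGH4} that the two sides of Theorem~\ref{thm:main} are isomorphic after summing over $A$. They also obtain a partial splitting by \spc-structures, which is complete for complements of null-homologous knots with meridional sutures. The full splitting and the correspondence of contact classes are left open there, and their theorem makes no assertion about gradings. Their work is an essential input here. The contact invariants in sutured monopole and sutured Heegaard Floer homology were compared by Baldwin and Sivek \cite{BS}.

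\subsection{A closed model for sutured ECH}

The proof in \cite{CGH4} uses a closure of the kind introduced by Kronheimer and Mrowka \cite{KM}, and finds two copies of $ECH(M)$ in its hat version of ECH. We use a different closed manifold, chosen according to $A$, whose ECH is a single copy.

\begin{thm}\label{thm:model}
For every $A\in H_1(M)$, the data $(M,\alpha,J)$ extend to a closed contact $3$-manifold $Y$ so that the ECH chain complex of $M$ in the class $A$ is a subcomplex of that of $Y$, and the inclusion is a quasi-isomorphism onto the summand of $A$.
\end{thm}

We first glue $R_+(\Gamma)$ to $R_-(\Gamma)$, after adding product handles, to obtain the complement of a knot $K$ in a closed manifold $Y_0$. We arrange that $H_1(M)$ injects into $H_1(Y_0)$ and that $\widehat{HF}(Y_0)$ vanishes in the \spc-structure that corresponds to $A$. The manifold $Y$ is a large negative surgery on $K$. Its chain complex is filtered by a degree, and the degree zero part is the complex of $M$. To show that the parts of positive degree are acyclic, we place two elliptic orbits with opposite rotations in the surgery torus. The differential can only raise the multiplicity of one and only lower that of the other, and comparing these two filtrations gives the result.

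\medskip\noindent{\em Outline of the paper.}
Section~\ref{sec:prelim} lists conventions and quoted results. Section~\ref{sec:ops} constructs the knot complement, and Section~\ref{sec:HF} computes its Heegaard Floer groups. Section~\ref{sec:vanish} deduces a vanishing theorem for sutured ECH. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:model} and the first assertion of Theorem~\ref{thm:main}. The contact classes are treated in Section~\ref{sec:contact}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We follow \cite{CGHH} for sutured contact manifolds and their completions $M^*$. A \spc-structure is a homology class of nowhere zero vector fields, and $\s_\xi$ is the class of the Reeb field. We use the same vector fields on $(-M,-\Gamma)$, and we compute $c_1$ and $\PD$ with the orientation of $M$. Reversing all vector fields does not change the Heegaard Floer groups, by conjugation symmetry.

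We will often extend a nondegenerate form and a generic almost complex structure to a larger manifold. The extensions are then made nondegenerate and generic by a small perturbation, supported in an open set which meets every new closed orbit and every new somewhere injective curve. A {\em curve} is a $J$-holomorphic curve in a symplectization whose ends are asymptotic to closed orbits.

\subsection{Quoted results}

\begin{thm}[{\cite[Theorem 1.3, Corollary 1.7]{CGH4}}]\label{thm:CGH}
Let $(M,\Gamma,\xi)$ be a sutured contact $3$-manifold.
\begin{enumerate}
\item $ECH(M,\Gamma,\xi)$ and $SFH(-M,-\Gamma)$ have the same finite dimension.
\item Suppose that $(M,\Gamma)$ is the complement of a null-homologous knot with two meridional sutures. Let $S$ be a Seifert surface and $i\in\Z$. Then $\dim ECH(M,\Gamma,\xi,A)$ and $\dim SFH(-M,-\Gamma,\s_\xi+\PD(A))$ have the same sum over all $A$ with $\langle c_1(\s_\xi)+2\PD(A),[S]\rangle=2i$.
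\end{enumerate}
\end{thm}

\begin{thm}[\cite{CGH123}, with \cite{Ra} for the gradings]\label{thm:closed}
If $(Y,\xi)$ is a closed contact $3$-manifold, then $ECH(Y,\xi,A)\simeq HF^+(-Y,\s_\xi+\PD(A))$ as relatively graded vector spaces. The isomorphism sends $[\emptyset]$ to the contact invariant $c^+(\xi)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.9]{HT}}]\label{thm:HT}
Let $f_*\alpha_0$ and $f\alpha_0$ be nondegenerate contact forms on a closed $3$-manifold $Y$, with $f_*>f>0$. The product cobordism induces an isomorphism $ECH(Y,f_*\alpha_0,A)\to ECH(Y,f\alpha_0,A)$. It is the direct limit of maps between the groups $ECH^L$ generated by orbit sets of action less than $L$.
\end{thm}

The other results from Heegaard Floer theory are stated where they are used.

\section{Operations on sutured contact manifolds}\label{sec:ops}

\subsection{Product handles}

Let $M_1$ be obtained from $M$ by attaching product $1$-handles along $\Gamma$, with $\alpha$ and $J$ extended invariantly in the Reeb direction. The closed orbits do not change. The part of $M_1^*$ over the handles and the side is $\R\times P$, where $P$ is a surface with no compact component. The projection of a curve to $P$ is proper and holomorphic, and it is not onto any component. Hence curves avoid this part, and $M$ and $M_1$ have the same chain complex; compare \cite[\S10.1]{CGHH}.

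On the Heegaard Floer side, a handle adds a band to the boundary of the Heegaard surface. This changes neither the graded chain complex nor $EH(\xi)$. Both theories for $M_1$ are therefore supported on $H_1(M)\subset H_1(M_1)$, where they agree with those of $M$. Thus we may assume from now on that $\Gamma$ is connected.

\subsection{Linear tori}

Give $T^2$ coordinates $(t,\theta)\in\R^2/\Z^2$, and write $\mu=(1,0)$ and $\lambda=(0,1)$ in $H_1(T^2)$. A {\em linear torus of slope $\sigma$} is a torus $\{b=\mathrm{const}\}$ with a neighborhood on which
\[
\alpha=(a_0-\sigma b)\,dt+b\,d\theta,\qquad \sigma\text{ irrational}.
\]
The Reeb field there has direction $(1,\sigma)$. The {\em inside} of the torus is the side on which $b$ is smaller. The {\em slice class} of a curve $C$ is the class $(k,l)\in H_1(T^2)$ of the boundary, along the torus, of the part of $C$ lying inside. The next statement is a form of the blocking lemma of \cite{CGH0}.

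\begin{lemma}\label{lem:block}
We have $l\geq\sigma k$, with equality if and only if $C$ misses the torus.
\end{lemma}

\begin{proof}
The neighborhood contains no closed orbit, so the part of $C$ over it is compact. By Stokes' theorem, the integral of $d\alpha$ over the part between two tori at distance $\Delta b$ is $(l-\sigma k)\Delta b$. The integrand is nonnegative, and it vanishes on an open set only along trivial cylinders over closed orbits.
\end{proof}

\subsection{From a sutured manifold to a knot complement}

\begin{prop}\label{prop:N}
Let $A\in H_1(M)$ and let $\kappa\neq0$ be even. There are a closed $3$-manifold $Y_0$ and a knot $K\subset Y_0$, with Seifert surface $R$ and exterior $N\supset M$, together with extensions of $\alpha$ and $J$ to $N$, such that:
\begin{enumerate}
\item[(N1)] $\bdry N$ is a linear torus with $N$ inside and with slope in $(0,1)$. The class $\mu$ is the meridian of $K$, $\lambda=\bdry R$, and $\alpha$ is positive on both. The Reeb field is positively transverse to $R$. Cutting $N$ along $R$ gives, up to collars, a manifold $M_1$ obtained from $M$ by attaching product $1$-handles.
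\item[(N2)] $H_1(M)\to H_1(Y_0)$ is injective, and $Y_0$ has an $S^1\times S^2$ summand. The homomorphism $c_A=c_1(\xi)+2\PD(A)$ on $H_2(N)=H_2(Y_0)$ has image $d(A)\Z+\kappa\Z$, and its value on the sphere is $\kappa$.
\item[(N3)] The closed orbits which miss $R$ are those of $M$. The curves in $\R\times\operatorname{int}(N)$ with ends on these orbits are exactly the curves in $\R\times M^*$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1.} Let $Y_0$ be the connected sum of the double of $M$ with $S^1\times S^2$, formed in the second copy of $M$. Collapsing the summand and folding gives a retraction $r\colon Y_0\to M$. Hence $H_1(M)$ injects.

Let $u\in H^2(Y_0)$ be dual to the $S^1$ factor, and let $\mathfrak o$ be a \spc-structure on $Y_0$ with $c_1=0$. Write the absolute \spc-structure underlying $\s_\xi+\PD(A)$ as $\mathfrak o|_M+a$, and put
\[
\mathfrak t=\mathfrak o+r^*a+\tfrac{\kappa}{2}u .
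\]
Then $c_1(\mathfrak t)=2r^*a+\kappa u$ has the properties required of $c_A$.

Since $\chi(R_+(\Gamma))=\chi(R_-(\Gamma))$, the plane field $\xi$ extends over $Y_0$. Modifications along curves in $Y_0-M$ realize the whole kernel of $H^2(Y_0)\to H^2(M)$, so we can choose the extension in the class $\mathfrak t-\PD(A)$. By \cite{El} it is homotopic, relative to $M$, to a contact structure.

By \cite[Theorem 1.1]{HKM1}, this contact structure on $Y_0-M$ is the union of product $1$-handles attached to $M$ and a product sutured handlebody $R\times[0,1]$. Let $M_1$ be the union of $M$ and the handles. After positive stabilizations its suture $K$ is connected. The product handlebody gives a diffeomorphism $\psi$ from the top of $M_1$ to its bottom, and the exterior of $K$ is $N=M_1/\psi$.

\smallskip\noindent{\bf Step 2.} Let $M_1^T$ be $M_1$ together with collars of large length $T$ from the top and bottom of $M_1^*$. Isotope $\psi$ so that near the boundary it is a rotation through a small irrational angle. Join the top of $M_1^T$ to the bottom by a long cylinder $R\times[0,T']$ with the form $dt+\beta_t$. Here $\beta_t$ is the linear interpolation between the two Liouville forms, identified by $\psi$. For large $T'$ this form is contact, and its Reeb field is positively transverse to the slices. With the appropriate direction of rotation, (N1) holds. All perturbations are made in the cylinder, and those of $\alpha$ are made away from $\bdry N$. The resulting plane field is homotopic on $N$ to the one from Step 1, so (N2) holds.

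\smallskip\noindent{\bf Step 3.} The first part of (N3) is clear. On the top collar, $\alpha=dt+\beta$ and $J$ projects to a complex structure on $R$. Since $R$ has nonempty boundary, we can solve $\bar\bdry v=i\beta^{0,1}$ for a smooth function $v\colon R\to\C$. If $s$ is the symplectization coordinate, then $w=s+it+v$ is holomorphic, because $dw=(ds+i\alpha)+(dv-i\beta)$. Take $T$ so large that the collar contains a whole layer $\{c<\operatorname{Im}w<c+1\}$.

Let $C$ be a curve in $\R\times\operatorname{int}(N)$ with ends in $M$. On the part of $C$ in this layer, $w$ is a proper holomorphic map to a strip. It is nowhere locally constant, since the fibers of $w$ reach $\bdry N$. It omits all values with large real part. So this part of $C$ is empty. The same holds in the bottom collar. Every component of $C$ has an end in $M$, so $C$ lies over $M_1^T$. The same argument confines every curve in $\R\times M_1^*$ to $M_1^T$. This proves (N3).
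\end{proof}

\subsection{Placing sutures on a linear torus}

Write $\Gamma_q$ for a pair of sutures parallel to $q\mu+\lambda$. The following construction is a variant of the one used for knot complements in \cite[\S10.3]{CGH0}.

\begin{lemma}\label{lem:suture}
Let $X$ be a compact contact manifold lying inside its boundary, which is a linear torus of slope $\sigma$. Let $S\subset X$ be a surface with $\bdry S=\lambda$, positively transverse to the Reeb field. Suppose that $0<\pm\sigma<1/n$, with $n\geq1$ an integer, and that $\alpha$ is positive on the direction $(n,\pm1)$ along $\bdry X$.

Then adding a collar to $X$ gives a sutured contact manifold $(X^\sharp,\Gamma_{\pm n})$ such that:
\begin{enumerate}
\item $S$ extends to a surface positively transverse to the Reeb field, whose boundary meets each suture $n$ times.
\item If $a\in H_1(X)$ and $a\cdot S<n$, then the ECH complex of $X^\sharp$ in the class $a$ is generated by orbit sets in $X$ and counts curves in $\R\times\operatorname{int}(X)$.
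\end{enumerate}
\end{lemma}

We denote the complex in (2) by $C(X,a)$.

\begin{proof}
Extend $\alpha$ as $h(b)\,dt+b\,d\theta$ over a short collar, so that the slope $-h'$ moves monotonically from $\sigma$ to slightly beyond $\pm1/n$. The positivity assumption makes this form contact. Choose linear coordinates $(x,y)$ on $T^2$ with $\bdry_x=(n,\pm1)$. Near the torus of slope $\pm1/n$ we can arrange
\[
\alpha=(F_0+F_1r^2)\,dx+G(r)\,dy,\qquad F_1\neq0,
\]
where $r$ increases outward. Replace $r^2$ by $E=r^2+\delta\chi(r)\cos2\pi y$, where $\chi$ is a cutoff equal to $1$ near $0$ and $\delta>0$ is small. The Reeb flow then projects to a flow along the level sets of $E$. Its only rest points are a saddle at $(r,y)=(0,0)$ and a center.

Let $0<\delta'\ll\delta$. In $\{r\leq0\}$ keep the set $\{E\geq\delta-\delta'\}$. In $\{r\geq0\}$ keep the part of $\{|E-\delta|\leq\delta'\}$ near the saddle, cut off by two arcs transverse to the two separatrices. The boundary of the resulting $3$-manifold consists of four annuli parallel to $\bdry_x$. The flow enters through one and leaves through another, and the remaining two are foliated by Reeb chords.

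Extend the exit annulus along the flow so that all chords near these last two annuli have the same length. There $\alpha=dt'+\beta$, with $t'$ the flow time and $\beta$ a primitive of an area form on an annulus. Extend $\beta$ over a collar of large area so that it is Liouville near the new boundary, and attach the product of this collar with the interval of flow times. The result is a sutured contact manifold $X^\sharp$. These last additions do not change the flow up to smooth equivalence, and $dt$ is positive on the flow before they are made. This gives (1).

A new closed orbit has a class $(P,Q)$ with $0<|Q|(n-1)<P$ if $n>1$, and with $P>0$ if $n=1$. So it meets $S$ at least $n$ times. Hence an orbit set as in (2) lies in $X$. A curve between two such orbit sets has zero slice class on $\bdry X$, because the slice bounds in the added part, which retracts to $\bdry X$. Now apply Lemma~\ref{lem:block}.
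\end{proof}

\section{Heegaard Floer homology of the knot complement}\label{sec:HF}

Fix $A$, $\kappa$ and $N$ as in Proposition~\ref{prop:N}, and let $g$ be the genus of $R$. We have $H_1(N)=H_1(Y_0)\oplus\Z\mu$, where the second coordinate is the {\em degree} $\deg a=a\cdot R$. Classes from $M$ have degree zero. Let $Y_q$ be the result of $q$-surgery on $K$.

\subsection{The extremal summand}

Let $q\neq0$. A relative \spc-structure on $(N,\Gamma_q)$ is {\em outer} if it is represented by a vector field positively transverse to $R$. There is a unique outer structure $\s(0)$ whose underlying absolute structure is that of $\xi$ on $N$. Put
\[
\s(a)=\s(0)+\PD(a),\qquad H_q(a)=SFH(-N,-\Gamma_q,\s(a)).
\]

\begin{lemma}\label{lem:outer}
$H_q(a)=0$ unless $0\leq\deg a\leq2g-1+|q|$. If $\deg a=0$, then $H_q(a)$ is isomorphic to $SFH(-M,-\Gamma,\s_\xi+\PD(a))$, compatibly with relative gradings, when $a\in H_1(M)$, and is zero otherwise.
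\end{lemma}

\begin{proof}
The first statement is the adjunction inequality \cite[Theorem 4.1]{J2} for $R$ and $-R$. Decomposing $(N,\Gamma_q)$ along $R$ gives $M_1$. By \cite[Theorem 1.3]{J1} and \cite[Proposition 5.4]{J2}, the group of an outer structure is the sum of the groups of those structures on $M_1$ which glue up to it. The isomorphism comes from a bijection of generators that preserves the Maslov indices of domains. Finally, the homology of $M_1$ is supported on $H_1(M)$, which injects into $H_1(N)$.
\end{proof}

\subsection{Large surgeries}

Let $q$ be odd. For $\s\in\mathrm{Spin}^c(Y_q)$, define $\nu(\s)\in\Z/q$ by $2\nu(\s)=\PD(c_1(\s))\cdot R$. Then $\s$ is determined by $\s|_N$ and $\nu(\s)$.

We use the large surgery formula of Ozsv\'ath and Szab\'o (\cite[\S4]{OS1}, \cite[\S4]{OS3}) in the following form. Fix $\mathfrak t\in\mathrm{Spin}^c(Y_0)$ and let $|q|$ be large. If $\s|_N=\mathfrak t|_N$ and $\nu(\s)$ is not represented by an integer in $(-g,g)$, then $\widehat{HF}(Y_q,\s)\simeq\widehat{HF}(Y_0,\mathfrak t)$.

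Only finitely many $\mathfrak t$ have $c_1(\mathfrak t)=c_A$ on $H_2(Y_0)$. For each of them $\widehat{HF}(Y_0,\mathfrak t)=0$, by the connected sum formula, since $c_A$ is nonzero on the sphere. Hence there is $q_0$ such that, for odd $q$ with $|q|\geq q_0$,
\begin{equation}\label{eq:large}
\widehat{HF}(-Y_q,\s)=0\quad\text{if } c_1(\s)|_{H_2(N)}=c_A\text{ and }\nu(\s)\notin\{1-g,\dots,g-1\}.
\end{equation}

Cap off the two boundary circles of a Heegaard diagram for $(-N,-\Gamma_q)$ by disks containing basepoints $z$ and $w$. This gives a doubly pointed diagram for the core of the surgery in $-Y_q$. Let $\mathbf x$ be a generator in $\s(a)$, and put $j(\mathbf x)=\deg a$. The structures $\s_z(\mathbf x)$ and $\s_w(\mathbf x)$ restrict to $\s_\xi+\PD(a)$ on $N$. They differ by the class of the core, and their Chern classes average to $c_1(\s(a))$, whose value on $R$ is $2j(\mathbf x)-(2g-1+|q|)$. So we can name the basepoints so that
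\begin{equation}\label{eq:nu}
\nu(\s_z(\mathbf x))=j(\mathbf x)-g+1,\qquad \nu(\s_w(\mathbf x))=j(\mathbf x)-g .
\end{equation}

\begin{lemma}\label{lem:middle}
Let $q$ be odd with $|q|\geq q_0$, and let $2g\leq j<|q|$. If $a-A-j\mu$ is torsion, then $H_q(a)=0$.
\end{lemma}

\begin{proof}
The knot filtration on $\widehat{CF}(-Y_q,\s_z)$ has associated graded homology $\bigoplus_kH_q(a+kq\mu)$. By Lemma~\ref{lem:outer}, only $k=0$ can contribute. Thus $H_q(a)\simeq\widehat{HF}(-Y_q,\s_z)$, which vanishes by \eqref{eq:large} and \eqref{eq:nu}.
\end{proof}

\subsection{The closed manifold}

Let $p\geq\max(q_0,2g)$ be odd and put $Y=Y_{-p}$. Let $\s_Y$ be the \spc-structure which agrees with $\s_\xi$ on $N$ and has $\nu(\s_Y)=1-g$.

\begin{prop}\label{prop:plus}
There is a relatively graded isomorphism
\[
H_{-p}(A)\simeq HF^+(-Y,\s_Y+\PD(A)).
\]
It can be constructed from any admissible doubly pointed diagram as above. If a sum of generators in $\s(A)$ is a cycle in $\widehat{CF}(-Y,z)$, then the isomorphism takes its class in $H_{-p}(A)$ to its class in $HF^+$.
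\end{prop}

\begin{proof}
By \eqref{eq:nu}, the generators with $\s_z(\mathbf x)=\s_Y+\PD(A)$ are those in the structures $\s(A+kp\mu)$, $k\in\Z$. A Whitney disk $\phi$ from $\mathbf x$ to $\mathbf y$ satisfies
\[
j(\mathbf x)-j(\mathbf y)=p\,(n_w(\phi)-n_z(\phi)).
\]
This is the usual Alexander filtration. Its sign is the one for which the contact class of a fibered knot lies at the bottom of the filtration on $\widehat{CF}(-Y)$, as in \cite{OS2,HP}.

Let $W$ be the complex on these generators which counts the disks with $n_w=0$. Its differential does not decrease $j$. It computes $\widehat{HF}(-Y,\s_w)$ with $\nu(\s_w)=-g$, so it is acyclic by \eqref{eq:large}. Its graded pieces with respect to $j$ have homology $H_{-p}(A+kp\mu)$, which vanishes unless $k=0$ or $1$.

Filter $CF^+(-Y,z)$ by giving $[\mathbf x,i]$ the level $i+j(\mathbf x)/p$. A disk lowers the level by $n_w$. The filtration is exhaustive and bounded below, and its piece at level $k$ is the quotient $W/\{j>kp\}$.
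\begin{itemize}
\item For $k<0$ this piece is acyclic, since all its graded pieces are.
\item For $k\geq1$ it is acyclic, since $W$ and $\{j>kp\}$ are.
\item For $k=0$ the inclusion of the subcomplex $\{j=0\}$ is a quasi-isomorphism, so the homology is $H_{-p}(A)$.
\end{itemize}
Thus $H_{-p}(A)$ and $HF^+$ are both identified with the homology of the subcomplex of level at most $0$. A cycle as in the statement lies in this subcomplex, which gives the last assertion.
\end{proof}

\section{A vanishing theorem}\label{sec:vanish}

\begin{prop}\label{prop:vanish}
Let $(M,\Gamma,\alpha)$ be any sutured contact $3$-manifold and let $A\in H_1(M)$. Suppose that $SFH(-M,-\Gamma,\s_\xi+\PD(A'))=0$ whenever $A'-A$ is torsion. Then $ECH(M,\Gamma,\alpha,J,A)=0$.
\end{prop}

\begin{proof}
Construct $N$ by Proposition~\ref{prop:N}, and apply Lemma~\ref{lem:suture} with $n=1$. The result $(N^\sharp,\Gamma_1)$ is the complement of a null-homologous knot in $Y_1$ with meridional sutures, and its Reeb field represents $\s(0)$. By (N2) and (N3), the complexes of $M$ and $N^\sharp$ in the class $A$ coincide.

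Only finitely many classes in $H_1(N)$ carry nonzero ECH or nonzero SFH, by Theorem~\ref{thm:CGH}(1). Every class in $[R]+H_2(N)$ is represented by a Seifert surface. If $\delta\in H_1(N)$ is not torsion, the classes in $[R]+H_2(N)$ which pair to zero with $\delta$ lie in a proper affine subspace. Hence we can choose a Seifert surface $S$ such that none of these finitely many classes has the same intersection number with $S$ as $A$, unless it differs from $A$ by torsion. Theorem~\ref{thm:CGH}(2) now gives
\[
\dim ECH(N^\sharp,A)\leq\sum_{a-A\text{ torsion}}\dim H_1(a),
\]
where $H_1(a)$ is the group $H_q(a)$ for $q=1$. The right side is zero, by Lemma~\ref{lem:outer}, the injectivity of $H_1(M)\to H_1(N)$, and the hypothesis.
\end{proof}

\section{Proof of the comparison theorem}\label{sec:proof}

We return to the fixed data $A$, $\kappa$, $N$ of Section~\ref{sec:HF}.

\subsection{Contact forms on $Y$}\label{sub:forms}

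Extend $\alpha$ from $\bdry N=\{b=b_0\}$ over $T^2\times[b_0,\infty)$ as $h(b)\,dt+b\,d\theta$. Here $h>0$, $h'\leq0$, and $h$ equals a constant $c$ for $b\geq b_1$. Fix an odd integer
\[
p\geq\max(q_0,4g)\quad\text{with}\quad(p-1)c>b_1 .
\]
Cut at $b=pc$ and collapse the circles of class $\lambda-p\mu$. This gives a contact form $\alpha_0$ on $Y=Y_{-p}$, with kernel $\xi_Y$. On the solid torus $V=\{b\geq b_1\}=D^2\times S^1$ we have
\begin{equation}\label{eq:V}
\alpha_0=c\,dt'+\rho\,d\varphi,\qquad t'=t+p\theta,\quad\varphi=-\theta,\quad\rho=pc-b .
\end{equation}
So the Reeb orbits in $V$ are the fibers $\{pt\}\times S^1$. Relative to the constant frame on $D^2$, the Euler number of $\xi_Y$ on $R$ is $\chi(R)+1=2-2g$. Hence $\s_{\xi_Y}=\s_Y$.

Choose two fibers $e_+$ and $e_-$, with disjoint neighborhoods $V_\pm\subset\operatorname{int}(V)$ on which $\alpha_0$ has the form \eqref{eq:V} in coordinates centered at $e_\pm$. Put $X_\pm=Y-\operatorname{int}(V_\pm)$. An isotopy supported outside $N$ identifies $X_\pm$ with $N$ plus a collar.

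Extend $R$ to a surface $S_\pm\subset X_\pm$, given in $V$ by $t'+p\varphi_\pm=\mathrm{const}$. Here $\varphi_\pm$ is an angular function around $e_\pm$ which equals $\varphi$ outside a smaller fibered solid torus $V'\subset\operatorname{int}(V)$. The surfaces $S_+$ and $S_-$ agree outside $V'$, and $S_\pm$ meets each fiber in $X_\pm$ once. On $\bdry V_\pm$ the fiber is $\mu$, the boundary of $S_\pm$ is $\lambda$, and the meridian of $V_\pm$ is $p\mu-\lambda$.

For a simple orbit $\gamma\subset X_\pm$ put $\deg_\pm\gamma=\gamma\cdot S_\pm$. Put $\deg_\pm e_\pm=1$, and extend additively to orbit sets.

\begin{lemma}\label{lem:form}
There is a constant $c_0$ with the following property. Given $D>0$ and an integer $n>\max(D,p)$, there is a nondegenerate form $\alpha=f\alpha_0$, with $f<2$ everywhere and $f=1$ near $N$, such that:
\begin{enumerate}
\item The only simple orbit in $V_\pm$ is $e_\pm$, and it is elliptic. The pair $(X_\pm,S_\pm)$ satisfies the hypotheses of Lemma~\ref{lem:suture}, with a slope $\sigma_\pm$ such that $0<\pm\sigma_\pm<1/n$.
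\item The orbits with $\deg_+=0$ are those of $M$.
\item If $\deg_+\gamma\leq D$ or $\deg_-\gamma\leq D$, then $\deg_+\gamma=\deg_-\gamma$.
\item $\deg_+\gamma$ is at most $c_0$ times the action of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $V_\pm$ take $f=1/(1+\delta_\pm\rho)$. The Reeb field there has the constant direction $\mu+c\,\delta_\pm(p\mu-\lambda)$. Choose $c\,\delta_\pm$ small and irrational, of sign $\mp$. Extend $f$ generically so that it is $C^\infty$-close to $1$.

The Reeb field remains positively transverse to $S_\pm$, and outside $N$ it remains transverse to the parallel copies of $S_\pm$. Moreover $\alpha$ is positive on $(n,\pm1)$, because $n>p$. This gives (1) and (2). Successive crossings of $S_+$ are separated by a time bounded below independently of $f$, which gives (4).

An orbit that misses $V'$ has equal degrees, and so do $e_+$ and $e_-$. Consider any other orbit through $V'$. If $f$ is close enough to $1$, it stays in a thin tube around a fiber for long enough to cross each of $S_\pm$ more than $D$ times. If one of its degrees is at most $D$, it therefore lies in that tube. It is then homotopic in $Y-(e_+\cup e_-)$ to a multiple of a fiber. This gives (3).
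\end{proof}

\subsection{The two filtrations}

Take $\alpha$ as in Lemma~\ref{lem:form}, with $n$ odd, and extend $J$ generically from $N$ to $Y$. An orbit set in the class $A\in H_1(Y)$ has $\deg_+$ divisible by $p$. For $k\leq D$, let $F_k$ be the span of the generators in the class $A$ with $\deg_+\leq k$.

\begin{prop}\label{prop:qi}
Each $F_k$ is a subcomplex of the ECH complex of $Y$. The complex $F_0$ is the ECH complex of $M$ in the class $A$, and the inclusion $F_0\subset F_D$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
{\bf Step 1.} Let $C$ be a curve from $\gamma$ to $\gamma'$, with slice class $(k,l)$ on $\bdry V_\pm$. Let $m_\pm$ and $m'_\pm$ be the multiplicities of $e_\pm$ in $\gamma$ and $\gamma'$. Intersecting the boundary of the part of $C$ over $X_\pm$ with $S_\pm$ gives
\[
k=(\deg_\pm\gamma'-m'_\pm)-(\deg_\pm\gamma-m_\pm).
\]
The part of $C$ over $V_\pm$, in which $\lambda$ is homologous to $p\mu$, gives $k+pl=m_\pm-m'_\pm$. Therefore
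\begin{equation}\label{eq:deg}
\deg_\pm\gamma-\deg_\pm\gamma'=pl .
\end{equation}
Suppose $\deg_+\gamma\leq D$, and take the upper signs. Then $k\geq-D$, so Lemma~\ref{lem:block} gives $l\geq-\sigma_+D>-1$. Thus $l\geq0$, and the $F_k$ are subcomplexes.

\smallskip\noindent{\bf Step 2.} The generators of $F_0$ are the orbit sets of $M$ in the class $A$, since $H_1(M)$ injects into $H_1(Y)$. Consider the slice class on $\bdry N$ of a curve between two of them. It has degree zero, and it is a multiple of $p\mu-\lambda$ because it bounds in $Y-N$. So it vanishes, and the curve lies over $\operatorname{int}(N)$. By (N3), $F_0$ is the complex of $M$.

\smallskip\noindent{\bf Step 3.} We claim that $C(X_\pm,A+j\mu)$ is acyclic for $2g\leq j<n$. By Lemma~\ref{lem:suture}, it is a summand of the complex of $X_\pm^\sharp$. This is a sutured contact manifold diffeomorphic to $(N,\Gamma_{\pm n})$, and its Reeb field represents $\s(0)$. Since $n$ is odd and $n>q_0$, the claim follows from Lemma~\ref{lem:middle} and Proposition~\ref{prop:vanish}.

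\smallskip\noindent{\bf Step 4.} It remains to show that $Q=F_i/F_{i-1}$ is acyclic when $i$ is a multiple of $p$ with $0<i\leq D$. The generators of $Q$ have $\deg_+=\deg_-=i$, by Lemma~\ref{lem:form}(3). By \eqref{eq:deg}, a curve counted in its differential has $l=0$ on both tori, and so $k=m_\pm-m'_\pm$. Lemma~\ref{lem:block} says that $\sigma_\pm k\leq0$. Thus
\[
m'_+\geq m_+\quad\text{and}\quad m'_-\leq m_- ,
\]
and equality holds exactly when the curve misses $\bdry V_+$, respectively $\bdry V_-$. In that case the part of the curve over $V_\pm$ has zero $d\alpha$-area. It consists of trivial cylinders, which are disjoint from the rest and do not affect the ECH index.

So $Q$ has two finite filtrations, one by $m_+$ and one by $m_-$. The graded piece with $m_\pm=m$ is $C(X_\pm,A+(i-m)\mu)$. By Step 3 it is acyclic when $m\leq i-2g$. Consider the subcomplexes
\[
Q'=\{m_+>i-2g\},\qquad Q''=\{m_-\leq i-2g\}.
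\]
Then $Q/Q'$ and $Q''$ are acyclic. A generator of $Q'$ has
\[
m_-\leq i-m_+<2g\leq i-2g,
\]
because $i\geq p\geq4g$. Hence $Q'\subset Q''$. The isomorphism $H_*(Q')\to H_*(Q)$ therefore factors through $H_*(Q'')=0$, and $Q$ is acyclic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model} and of the graded isomorphism}\label{sub:end}

By Theorem~\ref{thm:closed}, Proposition~\ref{prop:plus} and Lemma~\ref{lem:outer},
\begin{equation}\label{eq:closed}
ECH(Y,\xi_Y,A)\simeq HF^+(-Y,\s_Y+\PD(A))\simeq SFH(-M,-\Gamma,\s_\xi+\PD(A)).
\end{equation}
In particular the left side is finite dimensional. Fix a nondegenerate form $f_*\alpha_0$ with $f_*>2$, and choose $L$ so that $ECH^L(Y,f_*\alpha_0,A)$ maps onto $ECH(Y,f_*\alpha_0,A)$. By Theorem~\ref{thm:HT}, the same $L$ works for every form given by Lemma~\ref{lem:form}.

Apply that lemma with $D=c_0L$. The generators of action less than $L$ then lie in $F_D$. By Proposition~\ref{prop:qi}, the inclusion of complexes induces a surjection
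\[
\iota\colon ECH(M,\Gamma,\alpha,J,A)\to ECH(Y,\xi_Y,A).
\]
Together with \eqref{eq:closed}, this shows that
\[
\dim ECH(M,\Gamma,\alpha,J,A)\geq\dim SFH(-M,-\Gamma,\s_\xi+\PD(A))
\]
for every $A$. By Theorem~\ref{thm:CGH}(1), the sums of the two sides over all $A$ are equal and finite. So every one of these inequalities is an equality, and $\iota$ is an isomorphism. This proves Theorem~\ref{thm:model}.

Since $H_2(Y)=H_2(N)$, property (N2) shows that $\iota$ and \eqref{eq:closed} respect the relative gradings modulo $d(A)\Z+\kappa\Z$. If $d(A)\neq0$, take $\kappa=d(A)$, which is even. If $d(A)=0$, both sutured groups are finite dimensional and relatively $\Z$-graded. Take $\kappa$ larger than twice the difference between any two gradings occurring in either group. An isomorphism that respects relative gradings modulo $\kappa$ then respects them in $\Z$. This proves the first assertion of Theorem~\ref{thm:main}. \qed

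\section{The contact class}\label{sec:contact}

Now let $A=0$. The map $\iota$ sends $[\emptyset]$ to $[\emptyset]$, which corresponds to $c^+(\xi_Y)$ by Theorem~\ref{thm:closed}. It remains to choose the second isomorphism in \eqref{eq:closed} so that it takes $EH(\xi)$ to $c^+(\xi_Y)$.

\subsection{Gluing maps}

We pass to convex boundaries by rounding corners. Let $M'\subset\operatorname{int}(M'')$ be contact manifolds with convex boundary, such that every component of $M''-M'$ meets $\bdry M''$. We use the following properties of the gluing map $\Phi(M',M'')\colon SFH(-M')\to SFH(-M'')$ of \cite{HKM2}.
\begin{enumerate}
\item[(G1)] It preserves $EH$, is compatible with composition of inclusions, and is an isomorphism when $M''-M'$ is an invariant collar \cite[\S\S1, 6]{HKM2}.
\item[(G2)] If $M'$ is obtained by cutting $M''$ along a convex surface with $\bdry$-parallel dividing set, it is an isomorphism onto the outer summand (\cite[\S6]{HKM1}, \cite{HKM2}).
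\item[(G3)] It is a composition of contact handle maps \cite{JZ}. A $1$-handle adds a band to the Heegaard surface and induces the identity on generators. A $2$-handle adds a band and two curves, obtained by closing up the two halves of the attaching circle through the band. The curves cross once in the band, at a point $x_0$, and the map is $\mathbf y\mapsto\mathbf y\times x_0$.
\end{enumerate}
By (G3), gluing maps respect relative gradings. They take the \spc-summand of the contact structure on $M'$ to that of the contact structure on $M''$.

In the manifold $N\cup(T^2\times[b_0,\infty))$ of Section~\ref{sub:forms}, the torus $\{b=kc\}$ is foliated by Legendrian curves of class $\lambda-k\mu$. For $k=p-1$ and $k=p$, perturb it to a convex torus with two dividing curves, and let $N_k$ be the compact region it bounds. As a sutured manifold, $N_k$ is $(N,\Gamma_{-k})$. We have $M_1\subset N_{p-1}\subset N_p$, and also $N_{p-1}\subset Y$.

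\begin{lemma}\label{lem:inj}
$\Phi(M_1,N_p)$ maps $SFH(-M,-\Gamma,\s_\xi)$ isomorphically onto $H_{-p}(0)$.
\end{lemma}

\begin{proof}
We first extend $R$ to a convex surface $S\subset N_p$ with $\bdry$-parallel dividing set. This only involves the collar $N_p-N$. So replace $N$ for the moment by a rotationally symmetric solid torus with the same boundary, in which $R$ becomes a flat disk $\Delta$. Then $N_p$ becomes the complement, in the standard $S^3$, of a standard neighborhood of a Legendrian unknot. This unknot has $tb=-p$, and its transverse push-off has self-linking number $-1$, so its rotation number is $1-p$.

Extend $\Delta$ to a convex meridian disk with Legendrian boundary meeting the dividing set $2p$ times, and with $\Delta$ in its positive region. By tightness, its dividing set consists of $p$ arcs. The Euler characteristics of the positive and negative regions differ by $1-p$. So the positive region is connected, and the arcs cut off $p$ negative half-disks. Putting $R$ back in place of $\Delta$ gives $S$.

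Let $M'\supset M_1$ be $N_p$ cut along $S$. By (G2), $\Phi(M',N_p)$ is injective, with image the outer summand. Next we embed $M'$ in the completion $M_1^*$. The parts of $N$ between $M_1$ and the two copies of $R$ are flow boxes, which embed in the top and bottom of $M_1^*$. The collar cut along $S$ lifts to the infinite cyclic cover in the $t$-direction. That cover is a flow box over an annulus, which embeds in the side of $M_1^*$.

Thus $M_1\subset M'\subset M''\subset M_1^*$, where $M''$ is $M_1$ with a large invariant collar. By (G1), $\Phi(M_1,M')$ is injective, and hence so is $\Phi(M_1,N_p)$. It takes the summand of $\s_\xi$ into $H_{-p}(0)$. These two spaces have the same dimension by Lemma~\ref{lem:outer}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

We compare two gluing maps out of $N_{p-1}$. This is the comparison that Stipsicz and V\'ertesi \cite{SV} made for null-homologous knots, in order to interpret the Legendrian invariant of \cite{LOSS}.

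The solid torus $Y-N_{p-1}$ is tight and has two longitudinal dividing curves. Hence the complement $Y(1)$ of a standard ball in $Y$ is obtained from $N_{p-1}$ by attaching a contact $2$-handle along a meridian $\delta$. This meridian crosses each dividing curve once.

The layer $N_p-N_{p-1}$ is a basic slice whose outer dividing curves are parallel to $\delta$. By \cite{Ho} it is a bypass attachment. The attaching arc is obtained by cutting $\delta$ at one of its two crossings and moving the ends slightly apart along the dividing curve. By \cite{Oz}, the bypass is a contact $1$-handle with feet at these two ends, followed by a contact $2$-handle along the circle $\delta'$ formed by the arc and the $1$-handle. The $1$-handle creates a small new suture. The circle $\delta'$ misses this suture, which becomes one of the two meridional sutures of $N_p$. Capping off the small suture cancels the $1$-handle and turns $\delta'$ into $\delta$.

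Apply (G3), starting from an admissible diagram for $N_{p-1}$. We obtain a diagram for $N_p$ in which $\Phi(N_{p-1},N_p)$ is $\mathbf y\mapsto\mathbf y\times x_0$. Fill the boundary circle of the small suture by a disk containing a basepoint $w$, and let $z$ represent the other boundary circle. If $w$ is ignored, the result is the diagram given by (G3) for the $2$-handle along $\delta$. So $\Phi(N_{p-1},Y(1))$ is given by the same formula $\mathbf y\mapsto\mathbf y\times x_0$.

For $\mathbf y$ in the \spc-structure of $\xi$, the generator $\mathbf y\times x_0$ lies in $\s(0)$ and has $\s_z=\s_Y$. So the basepoints are named as in \eqref{eq:nu}. By the last assertion of Proposition~\ref{prop:plus} and by (G1), the composition
\[
SFH(-M,-\Gamma,\s_\xi)\xrightarrow{\ \Phi(M_1,Y(1))\ }\widehat{HF}(-Y,\s_Y)\longrightarrow HF^+(-Y,\s_Y)
\]
equals $\Phi(M_1,N_p)$ followed by the isomorphism of Proposition~\ref{prop:plus}. By Lemma~\ref{lem:inj} it is an isomorphism. It respects relative gradings, and by (G1) it sends $EH(\xi)$ to $c^+(\xi_Y)$. Use it as the second isomorphism in \eqref{eq:closed}, with $\kappa$ chosen as in Section~\ref{sub:end}. This completes the proof of Theorem~\ref{thm:main}. \qed

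\end{document}
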